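\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Pentagram Rigidity and Alternating Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz proved that a centrally symmetric octagon has an entirely
convex orbit under the $3$-diagonal map exactly when it is a convex
Poncelet polygon. We give a short elementary proof. Cut the octagon
into $8$ triangles meeting at the center. Up to sign, the map preserves
the alternating sum of their areas, while it shrinks the total area by
a definite factor.
\end{abstract}

\section{Introduction}

The $k$-diagonals of a polygon with vertices $v_i$ are the lines
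$\overline{v_iv_{i+k}}$. Intersecting each of these with the next
produces a new polygon, and this defines the $k$-{\it diagonal map\/}
$T_k$. The pentagram map $T_2$ of \cite{SCH1} preserves convexity, but
the deeper maps can destroy it. Here a polygon in the real projective
plane counts as {\it convex\/} when it is a strictly convex polygon in
some affine chart.

Call a polygon {\it inscribed\/} if its vertices lie on a nondegenerate
conic, {\it circumscribed\/} if the lines extending its sides are
tangent to one, and {\it Poncelet\/} if it has both properties. The
relation between Poncelet polygons and the diagonal maps is studied in
\cite{SCH2} and \cite{IZOS1}. Schwartz \cite{SCH3}, \cite{SCH4} has
proposed that convexity along the orbit singles these polygons out.

\begin{conjecture}[Pentagram Rigidity]
Suppose that $3 \leq k<n/2$ and $\gcd(n,k)=1$. A convex $n$-gon $P$ is
Poncelet exactly when $T_k^j(P)$ is convex for every $j \in \Z$.
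\end{conjecture}

We consider the map $T=T_3$ on octagons that are {\it centrally
symmetric\/}, meaning that $v_{i+4}=-v_i$ with indices mod $8$. Our
purpose is to give a new proof of the main theorem of \cite{SCH4}.

\begin{theorem}[Main]
\label{main}
A convex centrally symmetric octagon $P$ is Poncelet if and only if
$T^j(P)$ is convex for every $j \in \Z$.
\end{theorem}

The Main Theorem is an immediate consequence of its one-sided version,
which also goes back to \cite{SCH4}.

\begin{theorem}
\label{oneside}
Let $P$ be a convex centrally symmetric octagon.
\begin{enumerate}
\item $T^j(P)$ is convex for all $j \geq 0$ if and only if $P$ is
circumscribed.
\item $T^j(P)$ is convex for all $j \leq 0$ if and only if $P$ is
inscribed.
\end{enumerate}
\end{theorem}

The proof rests on a comparison of two areas. Write $[p,q]=\det(p,q)$.
For a centrally symmetric octagon $P$ in $\R^2$, put
\begin{equation}
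A(P)=\sum_{i=0}^3 [v_i,v_{i+1}], \hskip 30 pt
\delta(P)=\bigg|\sum_{i=0}^3 (-1)^i[v_i,v_{i+1}]\bigg|.
\end{equation}
Thus $A(P)$ is the signed area. If $P$ is convex and we color the $8$
triangles $(0,v_i,v_{i+1})$ alternately black and white, then
$\delta(P)$ is the difference between the black area and the white
area. We call it the {\it alternating area\/}.

\begin{theorem}[Area]
\label{area}
Let $P$ be a convex centrally symmetric octagon, labeled
counterclockwise, and let $\lambda=3-2\sqrt 2<1$. Then
\begin{enumerate}
\item $\delta(T(P))=\delta(P)$.
\item $A(T(P)) \leq \lambda A(P)$.
\item $\delta(P)=0$ if and only if $P$ is circumscribed.
\end{enumerate}
\end{theorem}

This result explains the rigidity. A convex octagon has $\delta<A$.
Along a convex forward orbit $\delta$ is constant and $A$ tends to $0$.
So $\delta=0$, and the octagon is circumscribed. Projective duality
takes care of the backward orbit.

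The proof in \cite{SCH4} takes place in the space of affine equivalence
classes. It shows that $T$ is completely integrable there and then
analyzes every relevant level surface with the help of computer
algebra. The octagons with $4$-fold symmetry are treated in
\cite{SCH3}, using elliptic curves. We follow the octagons themselves,
without rescaling, and this is what makes the conservation of $\delta$
visible. One short hand calculation then suffices. We neither use nor
reprove the integrability and convergence theorems of \cite{SCH4}.

Several ingredients have earlier sources. From \cite{SCH4} we take the
coordinates $(a,b,c,d)$, the equations for the inscribed and
circumscribed octagons, the factorization of $T$ into two involutions,
and the use of duality to reverse time. We derive what we need of each.
The fact that $T$ preserves circumscribed octagons is dual to a
classical theorem recorded by Cayley \cite{CAY}. Our approach is close
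in spirit to that of Izosimov \cite{IZOS2}, who uses Glick's conserved
operator \cite{GLICK} to decide which polygons remain convex in the
affine plane under iteration of $T_2^{-1}$.

In \S \ref{ideas} we write $P$ and $T(P)$ by a single formula, with a
choice of sign, and read off the Area Theorem. In \S \ref{orbits} we
prove Theorem \ref{oneside}. The only background we assume is the basic
theory of poles and polars.

\section{The Main Ideas}
\label{ideas}

From now on all octagons are centrally symmetric, and we ignore cyclic
shifts of the labels. Such shifts do not affect $A$ or $\delta$. The
vertices of $T(P)$ and of $T^{-1}(P)$ are respectively
$$
\overline{v_iv_{i+3}} \cap \overline{v_{i+1}v_{i+4}}, \hskip 30 pt
\overline{v_iv_{i+1}} \cap \overline{v_{i+3}v_{i+4}}.
$$
Both maps are defined on convex octagons and preserve central symmetry.

\subsection{Convexity and Positivity}

We first check that the choice of affine chart is not an issue.

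\begin{lemma}
\label{affine}
A convex octagon lies in $\R^2$, is convex there in the ordinary sense,
and has the origin in its interior.
\end{lemma}

\startproof
Let $K$ be the closed convex region that the octagon bounds in some
affine chart. The lines $\overline{v_0v_4}$ and $\overline{v_1v_5}$
cross in the interior of $K$, and their crossing point is $0$. Hence
the interior of $K$ is the component containing $0$ of the complement
of the $8$ side lines. The map $p \to -p$ permutes these lines and
fixes $0$, so it preserves $K$.

Suppose $K$ contains a point $z$ at infinity. Then $K$ contains one of
the two projective segments from $0$ to $z$, and by symmetry also the
other. But no affine chart contains a whole projective line. Hence
$K \subset \R^2$, and the segments joining points within $K$ are
ordinary segments.
\endproof

Call an octagon in $\R^2$ with vertices $u_i$ {\it positive\/} if
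$[u_i,u_j]>0$ whenever $j-i \in \{1,2,3\}$. This says that the rays
from $0$ through $u_0,\ldots,u_7$ are distinct and come in
counterclockwise order. A positive octagon need not be convex. By Lemma
\ref{affine}, a convex octagon is positive once we label it
counterclockwise.

\subsection{Duality}

The {\it polar\/} of a point $u \neq 0$ is the line
$\ell(u)=\{p : p \cdot u=1\}$, and $u$ is the {\it pole\/} of this line.
We use the following standard facts. If $P$ is a convex polygon in
$\R^2$ with $0$ in its interior, then the poles of its sides form
another such polygon $P^*$, with the same orientation, and $P^{**}=P$.
Moreover, $P$ is circumscribed if and only if $P^*$ is inscribed.

Let $R(x,y)=(y,-x)$, so that $p \cdot R(q)=[p,q]$. Given a positive
octagon $U$ with vertices $u_i$, let $U^+$ and $U^-$ be the octagons
with vertices
\begin{equation}
\label{pm}
w_i^{\pm}=\frac{R(u_{i+1} \pm u_i)}{[u_i,u_{i+1}]}.
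\end{equation}
Taking dot products with $u_i$, $u_{i+1}$ and $u_{i-3}=-u_{i+1}$, we
find that
\begin{equation}
\label{meet}
w_i^-=\ell(u_i) \cap \ell(u_{i+1}), \hskip 30 pt
w_i^+=\ell(u_{i-3}) \cap \ell(u_i).
\end{equation}
Equivalently, $w_i^-$ is the pole of the side $\overline{u_iu_{i+1}}$
and $w_i^+$ is the pole of the diagonal $\overline{u_{i-3}u_i}$. In
particular $U^-=U^*$ when $U$ is convex. The octagon $U^+$ is always
positive, because $u_i+u_{i+1}$ points strictly between $u_i$ and
$u_{i+1}$, and $R$ is a rotation.

\begin{lemma}[Sum and Difference]
\label{sumdiff}
Let $P$ be positive and convex, and let $U=P^+$. Then
$$P=U^+, \hskip 30 pt T(P)=U^-.$$
Furthermore, $T(P)$ is convex if and only if $U$ is convex. In this
case $T(P)=U^*$, and $T(P)$ is positive.
\end{lemma}

\startproof
We have $\ell(u_i)=\overline{v_{i-3}v_i}$. So, Equation \ref{meet} says
that $w_i^+=v_{i-3}$ and that the points $w_i^-$ are the vertices of
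$T(P)$. If $T(P)$ is convex, then it has $0$ in its interior by Lemma
\ref{affine}, and its sides lie on the lines $\ell(u_i)$. Hence
$U=T(P)^*$ is convex. If $U$ is convex, then $T(P)=U^*$ is convex and
has the same orientation as $U$.
\endproof

\subsection{Proof of Theorem \ref{area}}

The next lemma contains the one calculation in the paper.

\begin{lemma}
\label{calc}
Every positive octagon $U$ satisfies
$$\delta(U^-)=\delta(U^+), \hskip 30 pt A(U^-) \leq \lambda A(U^+).$$
Also, $\delta(U^{\pm})=0$ if and only if the vertices of $U$ lie on a
possibly degenerate conic. Such a conic has an equation $Q=1$, where
$Q$ is a quadratic form on $\R^2$.
\end{lemma}

\startproof
Let $s_i=[u_i,u_{i+1}]$. Expanding the determinant, we get
\begin{equation}
\label{key}
[w_{i-1}^{\pm},w_i^{\pm}]=
\frac{[u_i \pm u_{i-1},u_{i+1} \pm u_i]}{s_{i-1}s_i}=
\frac{1}{s_{i-1}}+\frac{1}{s_i} \pm r_i, \hskip 20 pt
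r_i=\frac{[u_{i-1},u_{i+1}]}{s_{i-1}s_i}.
\end{equation}
These quantities have period $4$ in $i$. The terms $1/s_i$ cancel in
the alternating sum, and therefore
\begin{equation}
\delta(U^{\pm})=|r_0-r_1+r_2-r_3|, \hskip 30 pt A(U^{\pm})=M \pm W,
\end{equation}
where $M=\sum_{i=0}^3 2/s_i$ and $W=\sum_{i=0}^3 r_i$. This proves the
first claim.

Applying a linear map of determinant $D>0$ to $U$ divides every term of
Equation \ref{key} by $D$. So, for the remaining claims we may assume
that
\begin{equation}
\label{normal}
u_0=(1,0), \hskip 12 pt u_1=(a,b), \hskip 12 pt
u_2=(0,1), \hskip 12 pt u_3=(-d,c).
\end{equation}
Then $(s_0,s_1,s_2,s_3)=(b,a,d,c)$, so these $4$ numbers are positive,
and
$$
r_0=\frac{a}{b}+\frac{d}{c}, \hskip 20 pt r_1=\frac{1}{ab}, \hskip 20 pt
r_2=\frac{b}{a}+\frac{c}{d}, \hskip 20 pt r_3=\frac{1}{cd}.
$$
The inequality $t^2+1/2 \geq \sqrt 2\, t$, for $t=a,b,c,d$, gives
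$$
W=\frac{1+a^2+b^2}{ab}+\frac{1+c^2+d^2}{cd} \geq
\sqrt 2\,\bigg(\frac{a+b}{ab}+\frac{c+d}{cd}\bigg)=\frac{M}{\sqrt 2}.
$$
Hence $(M-W)/(M+W) \leq (\sqrt 2-1)/(\sqrt 2+1)=\lambda$. This is the
second claim.

Finally,
\begin{equation}
\label{defect}
\delta(U^{\pm})=\bigg|\frac{1-a^2-b^2}{ab}+\frac{1-c^2-d^2}{cd}\bigg|.
\end{equation}
The conics through $\pm u_0$ and $\pm u_2$ are $xy=0$, which misses
$u_1$, and the curves $x^2+gxy+y^2=1$ with $g \in \R$. The conditions
for such a curve to contain $\pm u_1$ and $\pm u_3$ are respectively
\begin{equation}
\label{conic}
g=\frac{1-a^2-b^2}{ab}, \hskip 30 pt -g=\frac{1-c^2-d^2}{cd}.
\end{equation}
By Equation \ref{defect}, they are compatible exactly when
$\delta(U^{\pm})=0$.
\endproof

Now let $P$ be as in the Area Theorem. Statements 1 and 2 follow from
Lemmas \ref{sumdiff} and \ref{calc}, with $U=P^+$. For Statement 3 we
take $U=P^*$ instead, so that $U^-=P$. By Lemma \ref{calc}, we have
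$\delta(P)=0$ if and only if the vertices of $P^*$ lie on a conic. No
$3$ of these $8$ points are collinear, so such a conic is
nondegenerate. Thus $\delta(P)=0$ if and only if $P^*$ is inscribed,
which is to say that $P$ is circumscribed. This proves the Area
Theorem.

\medskip
\noindent
{\bf Remarks:\/}
(i) If $U$ is convex and inscribed, then $a+b>1$ and $c+d>1$, and
Equation \ref{conic} gives $|g|<2$. So the conic is an ellipse centered
at $0$. By duality the same holds for convex circumscribed octagons.
Hence our theorems are unchanged if one asks for ellipses rather than
conics.

(ii) If $P$ itself is normalized as in Equation \ref{normal}, then
$\delta(P)=|a-b+c-d|$, and $\delta(P^*)$ is given by Equation
\ref{defect}. The invariant $G$ of \cite{SCH4} therefore satisfies
$|G|=2\delta(P)\delta(P^*)$. Rescaling $P$ changes the two factors but
not their product.

\section{Proof of the Main Theorem}
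\label{orbits}

It remains to prove Theorem \ref{oneside}. Reversing the labels if
necessary, we take $P$ to be positive and convex.

\subsection{The Circumscribed Case}

Suppose that $T^j(P)$ is convex for all $j \geq 0$. These octagons are
all positive, by Lemma \ref{sumdiff}. The Area Theorem gives
\begin{equation}
\label{squeeze}
\delta(P)=\delta(T^j(P))<A(T^j(P)) \leq \lambda^j A(P).
\end{equation}
Letting $j \to \infty$ we get $\delta(P)=0$. Hence $P$ is
circumscribed. The converse follows by induction from the next lemma.

\begin{lemma}
\label{persist}
If $P$ is positive, convex and circumscribed, then so is $T(P)$.
\end{lemma}

\startproof
Let $U=P^+$. We have $\delta(U^+)=\delta(P)=0$, so by Lemma \ref{calc}
the vertices of $U$ lie on a conic $Q=1$. It is enough to show that $Q$
is positive definite. Indeed, the vertices of $U$ then lie in cyclic
order on an ellipse, so that $U$ is convex and inscribed. By Lemma
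\ref{sumdiff}, the octagon $T(P)=U^*$ is then positive, convex and
circumscribed.

Suppose $Q$ is not positive definite. Since $Q$ takes the value $1$,
there are linear coordinates in which $Q=x^2-\kappa y^2$ with
$\kappa \geq 0$. No vertex of $U$ lies on the line $x=0$. As $U$ is
positive, the half-plane $x>0$ contains $4$ consecutive vertices
$u_i,\ldots,u_{i+3}$. They lie in the convex region
$x \geq \sqrt{1+\kappa y^2}$, and so $Q \geq 1$ on the segment $\sigma$
from $u_i$ to $u_{i+3}$. By positivity again, $tu_{i+1} \in \sigma$ for
some $t>0$. Since $Q(tu_{i+1})=t^2$, we have $t \geq 1$.

On the other hand, the diagonals $\ell(u_i)$ and $\ell(u_{i+3})$ of $P$
both pass through $v_i$. Hence $v_i \cdot p=1$ for all $p \in \sigma$,
and in particular $v_i \cdot u_{i+1}=1/t \leq 1$. But $P$ is convex, so
the diagonal $\ell(u_{i+1})=\overline{v_{i-2}v_{i+1}}$ strictly
separates $v_i$ from $v_{i+5}$, and hence from
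$0=(v_{i+1}+v_{i+5})/2$. This means that $v_i \cdot u_{i+1}>1$, a
contradiction.
\endproof

This proves Statement 1 of Theorem \ref{oneside}.

\medskip
\noindent
{\bf Remark:\/} The argument is effective. If $P$ is not circumscribed
and $P,T(P),\ldots,T^j(P)$ are convex, then Equation \ref{squeeze}
gives
$$j<\frac{\log\big(A(P)/\delta(P)\big)}{\log(3+2\sqrt 2)}.$$

\subsection{The Inscribed Case}

The polars of the vertices of $P^*$ are the side lines of $P$. By
Equation \ref{meet}, we obtain $(P^*)^+$ by intersecting the side lines
of $P$ that are $3$ apart. That is,
$$T^{-1}(P)=(P^*)^+.$$
Now apply Lemma \ref{sumdiff} to $P^*$. It says that the positive
octagon $T^{-1}(P)$ is convex if and only if $T(P^*)$ is convex, and
that in this case
$$T(P^*)=(T^{-1}(P))^*.$$
By induction, $T^{-j}(P)$ is convex for all $j \geq 0$ if and only if
$T^j(P^*)$ is convex for all $j \geq 0$. By Statement 1 this happens
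exactly when $P^*$ is circumscribed, or in other words when $P$ is
inscribed. This proves Statement 2 of Theorem \ref{oneside}, and with
it the Main Theorem.

\end{document}
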